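\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\title{Asymptotic analysis of the finite predictor:\\
necessary and sufficient conditions for the $d/n$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the stationary sequences whose partial correlation
coefficients satisfy $n\alpha(n)\to d$. The characterization holds for every real $d$
and requires no prior regularity of the spectral measure. A companion criterion is
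obtained for the relative prediction error. For densities with several power
singularities, we find the exact smoothness under which the first order asymptotics
are universal. The applications include ARMA-type processes driven by fractional
Gaussian noise, with an arbitrary MA polynomial, and long memory processes with
convex covariance.
\end{abstract}

\section{Introduction}

\subsection{Prediction}

Let $X=(X_n)_{n\in\mathbb Z}$ be a real weakly stationary sequence with zero mean and
covariance
\[
\gamma(k)=\int_{(-\pi,\pi]}e^{ik\lambda}\mu(d\lambda),\qquad
\mu(d\lambda)=f(\lambda)d\lambda+\mu_s(d\lambda),
\]
where $\mu_s$ is singular. We always assume that $\mu$ has infinite support. Write
$P_{[1,n-1]}$ for the projection onto the span of $X_1,\dots,X_{n-1}$, which is zero
for $n=1$. The prediction error and the partial correlation are
\[
\sigma^2(n):=\mathsf E\big(X_n-P_{[1,n-1]}X_n\big)^2,\qquad
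\alpha(n):=\frac{\mathsf E\big(X_0-P_{[1,n-1]}X_0\big)\big(X_n-P_{[1,n-1]}X_n\big)}
{\sigma^2(n)}.
\]
By the theorem of Szeg\H{o} and Kolmogorov, $\sigma^2(n)$ decreases to
\[
\sigma^2:=2\pi\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\log f(\lambda)d\lambda\Big).
\]
We study the decay of $\alpha(n)$ and of the relative prediction error
$\delta(n):=\sigma^2(n)-\sigma^2$. See \cite{BG23} for the history of this problem.

\subsection{Prior related results}

The classical setting for hyperbolic decay is that of $\mu_s=0$ and
\begin{equation}\label{FH}
f(\lambda)=f_1(\lambda)\prod_{k=1}^m\big|e^{i\lambda}-e^{i\lambda_k}\big|^{-2d_k},
\qquad d_k<\tfrac12,
\end{equation}
with distinct points $\lambda_k\in(-\pi,\pi]$.

\begin{thm}[Ibragimov and Solev \cite{IS68}]\label{thm:IS}
If $f_1$ is positive and H\"older continuous with exponent at least $\frac12$, and
some $d_k$ is nonzero, then $n\delta(n)$ stays bounded away from zero and infinity.
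\end{thm}

For analytic $f_1$, the exact asymptotics were found by Mart\'inez-Finkelshtein,
McLaughlin and Saff \cite{MMS}, in the language of orthogonal polynomials. Sufficiently
smooth $f_1$ are treated in \cite{DIK,RS,Ram}. In time series analysis, the main
attention has been given to a single singularity at the origin, where Inoue
\cite{In00,In08} discovered the law
\begin{equation}\label{law}
n\alpha(n)\to d,\qquad n\delta(n)\to\sigma^2d^2.
\end{equation}

\begin{thm}[Inoue \cite{In08}]\label{thm:In}
The limits \eqref{law} hold for causal invertible FARIMA$(p,d,q)$ processes with
$0<|d|<\frac12$. They also hold for a purely non-deterministic process whose
covariance is regularly varying with index $2d-1$, $d\in(0,\frac12)$, provided that its
MA$(\infty)$ coefficients are nonnegative and its MA$(\infty)$ and AR$(\infty)$
coefficients eventually decrease to zero.
\end{thm}

Fractional Gaussian noise (fGn) with Hurst exponent $d+\frac12$ has spectral density
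proportional to
\begin{equation}\label{fGn}
f_0(\lambda)=|1-e^{i\lambda}|^2\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2d-2}.
\end{equation}
It was handled recently, by reduction to a Hilbert boundary value problem.

\begin{thm}[Chigansky and Kleptsyna \cite{ChK}]\label{thm:ChK}
Let $X$ have spectral density $|\theta(e^{i\lambda})/\phi(e^{i\lambda})|^2f_0(\lambda)$
with $0<|d|<\frac12$. Suppose that the polynomials $\theta$ and $\phi$ are coprime,
$\phi$ does not vanish in the closed unit disk, and $\theta$ does not vanish on the unit
circle. Then \eqref{law} holds.
\end{thm}

The proof in \cite{ChK} gives remainders $O(n^{-2})$ for $\alpha(n)$ and $\delta(n)$,
and Cai \cite{Cai} studies the second order term for fGn.

All these results give sufficient conditions. Two-sided results are known for other
rates. For instance, by the theorem of Golinskii and Ibragimov,
$\sum n\alpha(n)^2<\infty$ if and only if $\mu_s=0$ and $\log f$ is in the Sobolev space
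$H^{1/2}$, see \cite{Sim}. The rate $1/n$ lies just outside this class. At this
borderline, Damanik \cite{Dam} rules out a singular continuous part of $\mu$, and
Bradinoff and Duits \cite{BD} bound the Toeplitz determinants.

\subsection{This paper}

Our main result describes all the processes which obey \eqref{law}. For $\sigma^2>0$,
define the cepstrum, the outer function and the phase function by
\[
L(n):=\wh{\log f}(n),\qquad h(z):=\exp\sum_{n\ge1}L(n)z^n,\qquad s:=\overline h/h,
\]
where $\wh g(n):=\frac1{2\pi}\int_{-\pi}^\pi g(\lambda)e^{-in\lambda}d\lambda$ and $s$
is defined on the unit circle. Put $\beta(n):=-\wh s(n)$. These are the coefficients in
terms of which $\alpha(n)$ is expanded in \cite{In08,BIK}, see also \cite{KB}. We say
that $x_n\to x$ \emph{in quadratic mean} (q.m.) if
$n^{-1}\sum_{j\le n}|x_j-x|^2\to0$.

\begin{thm}\label{main}
Let $d\in\mathbb R$ and consider the following properties.
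\begin{enumerate}
\item[(a)] $n\alpha(n)\to d$ in q.m.
\item[(b)] $\sigma^2>0$ and $nL(n)\to\min(d,1-d)$ in q.m. The measure $\mu_s$ has no mass
outside the origin, $\mu(\{0\})=0$ if $d<\frac12$, and $\mu(\{0\})>0$ if $d>\frac12$.
\item[(c)] $\sigma^2>0$ and $n\delta(n)\to\sigma^2d^2$.
\end{enumerate}

1. Properties (a) and (b) are equivalent. They imply (c) and
\begin{equation}\label{ab}
n\big(\alpha(n)-\beta(n)\big)\to d-\frac{\sin(\pi d)}{\pi}.
\end{equation}

2. The limit $n\alpha(n)\to d$ holds if and only if (b) holds and
$n\beta(n)\to\sin(\pi d)/\pi$.

3. If $d<\frac12$ and $\mu([-\eps,\eps])$ is regularly varying as $\eps\to0$ with index
$1-2d$, then all three properties are equivalent.
\end{thm}

\begin{rem}
Neither condition in part 2 can be dropped. The FARIMA$(0,d-2,0)$ process satisfies the
second but not the first, and Example \ref{ex:log} below satisfies the first but not the
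second. The assumption of part 3 just says that $d$ is the memory parameter of $X$. By
Karamata's Tauberian theorem, it holds whenever $\gamma$ is regularly varying with index
$2d-1\in(-1,0)$. Some such assumption is needed, since replacing $X_n$ by $(-1)^nX_n$
does not change $\delta(n)$.
\end{rem}

For densities of the form \eqref{FH} we can say more. Let $V:=\log f_1$ be integrable
and define
\[
v(z):=\sum_{j\ge1}\wh V(j)z^j,\qquad T(n):=\sum_{j\ge n}|\wh V(j)|^2,\qquad
R(n):=\sum_{|j|\le n/2}\wh s(j)\wh V(n-j).
\]
To ensure that $f_1$ hides no further power singularities, we impose the little Bloch
condition
\begin{equation}\label{B}\tag{B}
(1-|z|)|v'(z)|\to0,\qquad |z|\to1.
\end{equation}
It holds for every positive continuous $f_1$, since polynomials satisfy it and
$(1-|z|)|v'(z)|\le\sup|V|$. It also holds whenever $T(n)=o(1/n)$, since then
$\sum_{j\le n}j|\wh V(j)|=o(n)$. Set
\[
\zeta_k:=e^{i\lambda_k},\qquad r_n:=e^{-1/n},\qquad
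u_k(n):=\overline{h(r_n\zeta_k)}\big/h(r_n\zeta_k),\qquad D:=\sum_{k=1}^md_k^2 .
\]

\begin{thm}\label{multi}
Let $\mu_s=0$ and let $f$ satisfy \eqref{FH} and \eqref{B}.

1. With both sides possibly infinite,
\begin{equation}\label{limsup}
\varlimsup_{n\to\infty}\frac{n\delta(n)}{\sigma^2}=D+\varlimsup_{n\to\infty}nT(n).
\end{equation}
If they are finite, the same equality holds for the lower limits. In particular,
$n\delta(n)\to\sigma^2D$ if and only if $T(n)=o(1/n)$.

2. If $T(n)=o(1/n)$, then $nR(n)\to0$ in q.m.\ and
\begin{align}
n\alpha(n)&=\sum_{k=1}^md_k\,u_k(n)e^{-in\lambda_k}+nR(n)+o(1),\label{alphaR}\\
n\beta(n)&=\sum_{k=1}^m\frac{\sin(\pi d_k)}{\pi}\,u_k(n)e^{-in\lambda_k}+nR(n)+o(1).
\label{betaR}
\end{align}

3. The asymptotics
\begin{equation}\label{mlaw}
n\alpha(n)=\sum_{k=1}^md_k\,u_k(n)e^{-in\lambda_k}+o(1)
\end{equation}
holds if and only if both $T(n)$ and $R(n)$ are $o(1/n)$.
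\end{thm}

\begin{example}
In Theorem \ref{thm:IS}, a H\"older exponent greater than $\frac12$ implies
$n\delta(n)\to\sigma^2D$. At the exponent $\frac12$ the limit may fail to exist. For
$V(\lambda)=\sum_{j\ge0}2^{-j/2}\cos(2^j\lambda)$, the lower and upper limits of
$n\delta(n)/\sigma^2$ are $D+\frac14$ and $D+\frac12$.
\end{example}

The next theorem gives criteria which do not involve the phase function.

\begin{thm}\label{explicit}
Let $\mu_s=0$.

1. Let $f$ have the form \eqref{FH}. Suppose that either $\wh V(n)=o(1/(n\log n))$ or
\begin{equation}\label{Z}
\int_{-\pi}^\pi|V(\lambda+\tau)-2V(\lambda)+V(\lambda-\tau)|d\lambda=o(\tau),
\qquad\tau\to0.
\end{equation}
Then \eqref{mlaw} holds and $n\delta(n)\to\sigma^2D$.

2. Let $f=|1-e^{i\lambda}|^{-2d}f_1$, where $d<\frac12$ is not an integer and $f_1$ is a
positive spectral density with absolutely summable covariance $\gamma_1$. Then
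\begin{align}
n\alpha(n)\to d\quad&\Longleftrightarrow\quad
\sum_{|j|\le n/2}\frac{\gamma_1(n-j)}{j-d}=o(1/n),\label{time}\\
n\delta(n)\to\sigma^2d^2\quad&\Longleftrightarrow\quad
\sum_{j\ge n}\gamma_1(j)^2=o(1/n).\label{time2}
\end{align}
\end{thm}

\begin{example}\label{ex:log}
In part 2, the decay $\gamma_1(n)=o(1/(n\log n))$ implies \eqref{law}, and $o$ cannot be
replaced by $O$. Indeed, let $n_i=2^{2^i}$, $i\ge2$, and put
$\gamma_1(k)=1/(n_i\log n_i)$ for $n_i/2\le|k|<n_i$. Let $\gamma_1(k)=0$ for all other
$k\neq0$, and take $\gamma_1(0)$ large. At $n=n_i$, the sum in \eqref{time} is asymptotic
to $1/n$. Thus the second limit in \eqref{law} holds and the first fails.
\end{example}

Every absolutely continuous periodic $V$ satisfies \eqref{Z}. This gives Theorem
\ref{thm:ChK} with no restriction on the MA polynomial.

\begin{cor}\label{cor:fGn}
Let $X$ have spectral density $|\theta(e^{i\lambda})/\phi(e^{i\lambda})|^2f_0(\lambda)$,
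where $|d|<\frac12$, $\theta\not\equiv0$, and $\phi$ does not vanish on the unit circle.
Let $\nu_1\ge0$ be the multiplicity of $1$ as a zero of $\theta$. Let
$e^{i\lambda_2},\dots,e^{i\lambda_m}$ be its other zeros on the circle, with
multiplicities $\nu_2,\dots,\nu_m$. Then
\[
n\alpha(n)=d-\nu_1-\sum_{k=2}^m\nu_ku_k(n)e^{-in\lambda_k}+o(1),\qquad
n\delta(n)\to\sigma^2\Big((d-\nu_1)^2+\sum_{k=2}^m\nu_k^2\Big).
\]
\end{cor}

For $\theta(z)=1+z$ this agrees with \cite[Example 1]{ChK}, where $d<0$. Condition
\eqref{Z} also allows unbounded $V$. It leads to a counterpart of Theorem \ref{thm:In}
which makes no reference to the MA$(\infty)$ and AR$(\infty)$ coefficients.

\begin{cor}\label{cor:convex}
Let $\gamma$ be eventually convex and regularly varying with index $2d-1$,
$d\in(0,\frac12)$. Then $\mu_s=0$ and $f$ is continuous off the origin. If $f$ has no
zeros, then \eqref{law} holds.
\end{cor}

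\begin{rem}
Our results concern the first order terms only. They do not reproduce the remainder
estimates of \cite{ChK} or the second order analysis of \cite{Cai}.
\end{rem}

\subsection{Frequent notations}

\begin{itemize}
\item The letters $C$ and $c$ stand for positive constants, which need not be the same
at different occurrences.
\item We identify $\lambda$ with $z=e^{i\lambda}$ and reduce differences of angles to
$(-\pi,\pi]$. Convolutions, the product $\langle\cdot,\cdot\rangle$ and the $L^t$ norms
$\|\cdot\|_t$ refer to $d\lambda/2\pi$, and $\|\cdot\|:=\|\cdot\|_2$. The Hardy spaces
are denoted by $H^t$.
\item $\mathcal P_n$ is the Poisson kernel at radius $r_n$ and $F_n$ is the Fej\'er
kernel, $\wh F_n(j)=(1-|j|/n)_+$. Both are at most $Cn(1+n|\tau|)^{-2}$, and
$\mathcal P_n(\tau)\ge cn(1+n|\tau|)^{-2}$.
\item $\Delta_\tau g:=g-g(\cdot-\tau)$. The class $\Lambda$ consists of the $g\in L^2$
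which satisfy any of the conditions
\[
\|\Delta_\tau g\|^2=O(|\tau|),\qquad \sum_{|j|\ge n}|\wh g(j)|^2=O(1/n),\qquad
\sum_{|j|\le n}j^2|\wh g(j)|^2=O(n).
\]
These are equivalent, by Parseval's identity and dyadic summation. For $g\in H^2$ they
also amount to $\|g'(r\,\cdot)\|^2=O(1/(1-r))$. The class $\Lambda_0$ is defined with $o$
in place of $O$.
\item The theorems of Karamata and Potter and the monotone density theorem are used as
stated in \cite[Ch.\ 1]{BGT}.
\end{itemize}

Section \ref{sec:road} derives Theorem \ref{main} from Theorem \ref{multi} and three
further theorems. Section \ref{sec:h} collects estimates for $h$, and Section
\ref{sec:multi} proves Theorem \ref{multi}. The three remaining theorems are proved in
Sections \ref{sec:conv}--\ref{sec:rv}. The appendices treat Theorem \ref{explicit} and
its corollaries.

\section{Proof of Theorem \ref{main}}\label{sec:road}

We compare the predictor of $X$ with that of the FARIMA$(0,d,0)$ process, using only its
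extremal property. This yields an approximation in $L^2$. The identity in Lemma
\ref{lem:id} then turns it into a pointwise statement about $\alpha(n)$.

\subsection{The predictor equations}

Let $p_n$ minimize $\int|p|^2d\mu$ over polynomials of degree less than $n$ with
$p(0)=1$. It has real coefficients and corresponds to $X_0-P_{[1,n-1]}X_0$, so the
minimum equals $\sigma^2(n)$. We recall some classical facts from
\cite[Ch.\ 1--2]{Sim}. The polynomial $p_n$ has no zeros in the closed unit disk, and
\begin{equation}\label{rec}
p_{n+1}=p_n\big(1-\alpha(n)b_n\big),\qquad b_n(z):=\frac{z^np_n(1/z)}{p_n(z)},\qquad
\sigma^2(n+1)=\sigma^2(n)\big(1-\alpha(n)^2\big).
\end{equation}
Here $|\alpha(n)|<1$, and $|b_n|=1$ on the circle. Hence $\sigma^2>0$ if and only if
$\alpha$ is square summable, and then
\begin{equation}\label{tail}
\delta(n)=\sigma^2(1+o(1))\sum_{j\ge n}\alpha(j)^2.
\end{equation}
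Furthermore,
\begin{equation}\label{K}
K_n(\lambda):=\sum_{j=1}^n\frac{|p_j(e^{i\lambda})|^2}{\sigma^2(j)}
=\max_{\deg q<n}\frac{|q(e^{i\lambda})|^2}{\int|q|^2d\mu},\qquad
\mu(\{0\})=\lim_{n\to\infty}\frac1{K_n(0)}.
\end{equation}

Whenever $\sigma^2>0$, we rescale $X$ so that $\sigma^2=1$. Then $2\pi f=|h|^2$, and for
any polynomial with $p(0)=1$,
\begin{equation}\label{var}
\int|p|^2d\mu=1+\|ph-1\|^2+\int|p|^2d\mu_s.
\end{equation}
Define $e_n:=p_nh-1$. If $\mu_s=0$, it follows that
\begin{equation}\label{orth}
\delta(n)=\|e_n\|^2,\qquad \langle qh,e_n\rangle=0\quad\text{if }\deg q<n
\text{ and }q(0)=0.
\end{equation}
The next identity is a relative of the formulas in \cite{SimActa,BIK}.

\begin{lem}\label{lem:id}
If $\mu_s=0$ and $\sigma^2=1$, then $\alpha(n)(1+\delta(n))=\beta(n)+\wh{se_n^2}(n)$.
\end{lem}

\begin{proof}
The error $X_n-P_{[1,n-1]}X_n$ corresponds to $z^n\overline{p_n}$. Therefore
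$\alpha(n)\sigma^2(n)$ is the $n$-th Fourier coefficient of
\[
p_n^2|h|^2=s(1+e_n)^2=se_n^2-s+2p_n\overline h.
\]
The last term has only frequencies smaller than $n$.
\end{proof}

\begin{lem}\label{lem:Abel}
If $\sum_{j\ge n}\alpha(j)^2=O(1/n)$ and $d\in\mathbb R$, then for $N>n$ and
$\lambda\ne0$,
\[
\Big|\sum_{j=n}^{N-1}\log\big(1-\alpha(j)b_j(e^{i\lambda})\big)\Big|
\le\frac C{n|\lambda|}+\sum_{j=n}^{N-1}\Big|\alpha(j)-\frac dj\Big|.
\]
\end{lem}

\begin{proof}
Linearizing the logarithms costs $O(1/n)$, so it suffices to bound $\sum b_j/j$. By
\eqref{rec}, $|b_{j+1}-zb_j|\le C|\alpha(j)|$ on the circle. Summation by parts and the
Cauchy--Schwarz inequality give
\[
(1-z)\sum_{j=n}^{N-1}\frac{b_j}j=\sum_{j=n}^{N-1}\frac{b_j-b_{j+1}}j
+O\Big(\sum_{j\ge n}\frac{|\alpha(j)|}j\Big)=O(1/n).\qedhere
\]
\end{proof}

\subsection{Three auxiliary theorems}

The first theorem places a process with property (a) within the scope of Theorem
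\ref{multi}.

\begin{thm}\label{thm:conv}
Let $d<\frac12$ and $n\alpha(n)\to d$ in q.m. Then $\mu_s=0$, and
$f=|1-e^{i\lambda}|^{-2d}f_1$ with $f_1$ satisfying \eqref{B}.
\end{thm}

The second reduces the range $d\ge\frac12$ to the previous one. Tildes will mark the
quantities associated with the differenced process $\wt X_n:=X_n-X_{n-1}$.

\begin{thm}\label{thm:diff}
Let $d\ge\frac12$. Then $n\alpha(n)\to d$ in q.m.\ if and only if $n\wt\alpha(n)\to-d$ in
q.m.\ and, in the case $d>\frac12$, $\mu(\{0\})>0$. Under these conditions,
$\alpha(n)+\wt\alpha(n-1)=o(1/n)$.
\end{thm}

The third identifies the average of $n\alpha(n)$ with the memory parameter.

\begin{thm}\label{thm:rv}
Suppose that $\sum_{j\ge n}\alpha(j)^2=O(1/n)$ and that $\mu([-\eps,\eps])$ is regularly
varying at zero with index $1-2d>0$. Then $n^{-1}\sum_{j\le n}j\alpha(j)\to d$.
\end{thm}

\subsection{Conclusion of the proof}

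Property (a) means that $\sum_{j\ge n}(\alpha(j)-d/j)^2=o(1/n)$. By \eqref{tail}, it
implies (c).

Let $d<\frac12$ and write $f=|1-e^{i\lambda}|^{-2d}f_1$. Then $nL(n)=d+n\wh V(n)$, so (b)
says that $\mu_s=0$ and $T(n)=o(1/n)$. If (b) holds, Theorem \ref{multi} applies with
$m=1$, and $u_1(n)=1$ since $h$ is real on $(0,1)$. Its part 2 gives (a) and \eqref{ab}.
If (a) holds, then Theorem \ref{multi} applies by Theorem \ref{thm:conv}. Its part 1 and
property (c) give (b).

Let $d\ge\frac12$. Since $\wt\mu=|1-z|^2\mu$, we have $\wt\sigma^2=\sigma^2$, and
$\wt\mu_s=0$ exactly when $\mu_s$ has no mass outside the origin. If $\sigma^2>0$, then
$\wt h=(1-z)h$, whence
\[
n\wt L(n)=nL(n)-1,\qquad \wt\beta(n-1)=-\beta(n).
\]
Part 1 now follows from Theorem \ref{thm:diff} and the case already proved, applied to
$\wt X$ and $-d$.

Part 2 is immediate from part 1, because convergence implies convergence in q.m.

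For part 3, assume (c). By \eqref{tail} and summation by parts,
$n^{-1}\sum_{j\le n}j^2\alpha(j)^2\to d^2$. Expanding the square and using Theorem
\ref{thm:rv}, we obtain $n^{-1}\sum_{j\le n}(j\alpha(j)-d)^2\to0$. \qed

\section{The function $h(z)$ and its properties}\label{sec:h}

In this section and the next, the assumptions of Theorem \ref{multi} are in force. Thus
\[
h=h_0e^v,\qquad h_0:=\prod_{k=1}^mh_k,\qquad h_k(z):=(1-\overline\zeta_kz)^{-d_k}.
\]
We put $s_k:=\overline h_k/h_k$ for $0\le k\le m$, and fix $a$ with
$\max(0,d_1,\dots,d_m)<a<\frac12$.

\subsection{Growth estimates}

Condition \eqref{B} gives $|h'/h|\le C/(1-|z|)$. Integrate this bound along a path which
goes radially to depth of order $\max(|\tau|,1/j)$, then along a circle, and back. This
yields
\begin{equation}\label{across}
|h(r_je^{i\lambda})|\le C(1+j|\tau|)^C|h(r_je^{i(\lambda-\tau)})|.
\end{equation}
Next, $|h_k(r_ne^{i\lambda})|$ is comparable with $(|\lambda-\lambda_k|+1/n)^{-d_k}$.
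Also, \eqref{B} implies $|v(r_nz)-v(r_jz)|\le\eps\log(n/j)+C_\eps$ for any $\eps>0$. As
the points $\zeta_k$ are distinct,
\begin{equation}\label{radial}
|h(r_nz)|\le C(n/j)^a|h(r_jz)|,\qquad j\le n,\ |z|=1.
\end{equation}

\begin{lem}\label{lem:Bern}
Let $q$ be a polynomial of degree at most $2j$, and let $r_j\le r'\le r\le1$. For
$|z|=1$ and any $A>0$,
\begin{equation}\label{kernel}
|q(rz)|+j^{-1}|q'(rz)|\le C_A\int_{-\pi}^\pi\frac{j\,|q(r'ze^{-i\tau})|}{(1+j|\tau|)^A}d\tau.
\end{equation}
Moreover,
\begin{equation}\label{Bern}
\big(|q(rz)|+j^{-1}|q'(rz)|\big)|h(r_jz)|\le C\big(\mathcal P_j*|qh|\big)(z).
\end{equation}
\end{lem}

\begin{proof}
Write $r/r'=e^{b/j}$ with $b\in[0,1]$, and fix $\varphi\in C_c^\infty(\mathbb R)$ equal
to $1$ on $[0,2]$. The functions $q(rz)$ and $j^{-1}rzq'(rz)$ arise from $q(r'z)$ on
multiplying its $k$-th coefficient by the values at $x=k/j$ of $e^{bx}\varphi(x)$ and
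$xe^{bx}\varphi(x)$, respectively. By Poisson summation, the kernels of these multipliers
are bounded by $C_Aj(1+j|\tau|)^{-A}$. This is \eqref{kernel}.

Now take $r'=r_j$ and $A$ large, and use \eqref{across}. The left hand side of
\eqref{Bern} is at most
$C\mathcal P_j*|(qh)(r_j\,\cdot)|\le C\mathcal P_j*\mathcal P_j*|qh|
\le C\mathcal P_j*|qh|$.
\end{proof}

If $\delta(n)=O(1/n)$, then $\mathcal P_n*|p_nh|\le1+\|\mathcal P_n\|\|e_n\|\le C$, and
therefore
\begin{equation}\label{pbound}
|p_n(rz)|+n^{-1}|p_n'(rz)|\le C/|h(r_nz)|,\qquad r_n\le r\le1,\ |z|=1.
\end{equation}

\subsection{The FARIMA benchmark}

The superscript $\circ$ will refer to the process with $\mu_s=0$ and
$h^\circ(z)=(1-z)^{-d}$, $d<\frac12$. Here $s^\circ=e^{id(\lambda-\pi)}$ for
$\lambda\in(0,2\pi)$, and
\begin{equation}\label{model}
\alpha^\circ(n)=\frac d{n-d},\qquad \beta^\circ(n)=\frac{\sin(\pi d)}{\pi(n-d)},\qquad
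n\delta^\circ(n)\to d^2.
\end{equation}
The first formula is due to Hosking \cite{Hos} for $|d|<\frac12$. It extends to all
$d<\frac12$, because the correlations $\prod_{j=1}^k(j-1+d)/(j-d)$, and hence
$\alpha^\circ(n)$, are rational in $d$. The second is a direct integration, and the third
follows from \eqref{tail}.

Define $\omega(x):=\min(|x|^{-a},|x|^{-1})$, which belongs to $L^t(\mathbb R)$ for
$1<t<1/a$.

\begin{lem}\label{lem:model}
If $d\le a$, then $|e_n^\circ(e^{i\lambda})|\le C\omega(n\lambda)$ for
$0<|\lambda|\le\pi$.
\end{lem}

\begin{proof}
For $n|\lambda|\le1$, \eqref{pbound} gives $|p_n^\circ h^\circ|\le C|n\lambda|^{-d}$.
Along a subsequence, $e_N^\circ\to0$ a.e., so that
$1+e_n^\circ=\lim_Np_n^\circ/p_N^\circ$. For $n|\lambda|>1$ the bound thus follows from
\eqref{rec} and Lemma \ref{lem:Abel}.
\end{proof}

Let $p_{n,k}(z)$ and $e_{n,k}(z)$ stand for $p_n^\circ(\overline\zeta_kz)$ and
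$e_n^\circ(\overline\zeta_kz)$ with $d=d_k$, and set
\[
e_{n,0}:=\sum_{k=1}^me_{n,k},\qquad
\Omega_n(\lambda):=\sum_{k=1}^m\omega\big(n(\lambda-\lambda_k)\big).
\]
At each point of the circle, all but at most one of $e_{n,1},\dots,e_{n,m}$ are
$O(1/n)$. Consequently
\begin{equation}\label{e0}
n\|e_{n,0}\|^2\to D,\qquad |e_{n,0}|\le C\Omega_n,\qquad
\|\Omega_n\|_t=O(n^{-1/t}),\quad 1<t<1/a.
\end{equation}

\subsection{The regular factor}

Define $v_n:=v-F_n*v$ and $v_{\ge n}:=\sum_{j\ge n}\wh V(j)z^j$.

\begin{lem}\label{lem:exp}
Let $T(n)=O(1/n)$. Then $q_n:=F_n*e^{-v}$ is a polynomial of degree less than $n$ with
$q_n(0)=1$, and
\begin{align}
&\|q_ne^v-1-v_n\|_t=o(n^{-1/t}), && 2\le t<\infty,\label{exp1}\\
&\|\Delta_\tau v\|_t=o(|\tau|^{1/t}),\qquad
\|v_n\|_t+\|v_{\ge n}\|_t=o(n^{-1/t}), && 2<t<\infty.\label{exp2}
\end{align}
\end{lem}

\begin{proof}
We use the classical argument of Hardy and Littlewood. Let $\eta(x)$ be the supremum of
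$(1-|z|)|v'(z)|$ over $1-|z|\le x$, so that $\eta(x)\to0$ as $x\to0$. For $x=1-r$, the
function $v'(r\,\cdot)$ is bounded by $\eta(x)/x$ and has $L^2$ norm $O(x^{-1/2})$. Thus
$\|v'(r\,\cdot)\|_t\le C\eta(x)^{1-2/t}x^{1/t-1}$ for $t\ge2$. Integrating along radii
and along the circle of radius $r=1-|\tau|$, we get
\begin{equation}\label{HL}
\|v-v(r\,\cdot)\|_t+\|\Delta_\tau v\|_t\le Ct\,\eta(|\tau|)^{1-2/t}|\tau|^{1/t},
\qquad|\tau|\le1,
\end{equation}
where $C$ does not depend on $t$.

Fix $t\ge2$ and apply \eqref{HL} with the exponents $kt$. Since $k^k\le e^kk!$, for small
$\tau$ we obtain
\[
\|e^{\Delta_\tau v}-1-\Delta_\tau v\|_t\le\sum_{k\ge2}\frac{\|\Delta_\tau v\|_{kt}^k}{k!}
\le|\tau|^{1/t}\sum_{k\ge2}\big(Ct\,\eta(|\tau|)^{1/2}\big)^k=o(|\tau|^{1/t}).
\]
Likewise, the series for $\exp(\pm(v-v(r\,\cdot)))$ converge in $H^t$ when $r$ is close
to $1$. Hence $e^{\pm v}\in H^t$ for all finite $t$. This proves the claim about $q_n$,
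and shows that the left hand side above is bounded over all $\tau$.

The averages of $e^{\Delta_\tau v}$ and $\Delta_\tau v$ against $F_n(\tau)$ are $q_ne^v$
and $v_n$. Minkowski's inequality now gives \eqref{exp1} and the bound for $v_n$.
Finally, $\|v_{\ge n}\|_t\le C_t\|v_n\|_t$, since the Riesz projection is bounded in
$L^t$.
\end{proof}

The function $s_0$ is smooth apart from jumps at the points $\lambda_k$, so that
$\|\Delta_\tau s_0\|_t=O(|\tau|^{1/t})$ for $t\ge1$. Since $s=s_0e^{\overline v-v}$, it
follows that $s\in\Lambda$ whenever $T(n)=O(1/n)$.

The sequence $R(n)$ is a version of Bony's paraproduct \cite{Bony}. Namely,
$R(n)=\Pi(s,V;n)=\Pi(s,v;n)$, where
\[
\Pi(g,u;n):=\sum_{|j|\le n/2}\wh g(j)\wh u(n-j).
\]

\begin{lem}\label{lem:para}
If $g\in\Lambda$ and $u\in\Lambda_0$, then, uniformly over $0<\tau\le5/n$,
\[
\wh{g\Delta_\tau u}(n)=(1-e^{-in\tau})\Pi(g,u;n)+o(1/n).
\]
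\end{lem}

\begin{proof}
The left hand side is $\sum_j\wh g(j)(1-e^{-i(n-j)\tau})\wh u(n-j)$. By the
Cauchy--Schwarz inequality, the terms with $|j|>n/2$ contribute
$O(n^{-1/2})\|\Delta_\tau u\|=o(1/n)$. Replacing $e^{-i(n-j)\tau}$ by $e^{-in\tau}$ in the
other terms costs at most
$\tau\sum_{|j|\le n/2}|j\wh g(j)||\wh u(n-j)|=\tau\,O(n^{1/2})\,o(n^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{multi}}\label{sec:multi}

Below, $\eps\in(0,1)$ is a parameter and $\ell:=\lceil\eps n\rceil$. Constants and
remainder terms may depend on $\eps$. For an integer $A\ge1$, define the polynomial
cutoff
\begin{equation}\label{cut}
\chi_n(z):=\Big(\frac1\ell\sum_{j=1}^\ell z^j\Big)^A .
\end{equation}
It has degree $A\ell$, and $\chi_n(0)=0$, $\chi_n(1)=1$. For $|x|\le\pi n$,
\[
|\chi_n(e^{-ix/n})|\le\min\Big(1,\frac\pi{\eps|x|}\Big)^A,\qquad
\chi_n(e^{-ix/n})\to\chi(\eps x),\qquad\chi(x):=\Big(\frac{1-e^{-ix}}{ix}\Big)^A.
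\]

\subsection{The order of decay}

\begin{lem}\label{lem:order}
If $\delta(n)=O(1/n)$, then $T(n)=O(1/n)$.
\end{lem}

\begin{proof}
Let $N$ be a power of two. Then $p_N=1+\sum_j(p_{2j}-p_j)$, where $j=1,2,4,\dots,N/2$,
and $\|(p_{2j}-p_j)h\|=\|e_{2j}-e_j\|\le Cj^{-1/2}$. By \eqref{Bern} and \eqref{radial},
\[
\|(p_N'h)(r_N\,\cdot)\|\le C\sum_j(N/j)^aj^{1/2}\le CN^{1/2}.
\]
Integral means increase with the radius, so this bound holds at smaller radii too.

On the circle of radius $r_n$ we have $|e_N|\le Cn^{1/2}\|e_N\|$. Given $n$, we can
therefore choose $N\in[n,Cn]$ with $|e_N|\le\frac12$ there. Since
$h'/h=(e_N'-p_N'h)/(1+e_N)$ and $\|e_N'(r_n\,\cdot)\|\le Cn\|e_N\|$, we get
$\|(h'/h)(r_n\,\cdot)\|\le Cn^{1/2}$. Thus $\log h\in\Lambda$. As $\log h_0\in\Lambda$,
also $v\in\Lambda$.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
If $T(n)=O(1/n)$, then $\delta(n+(m+2)\ell)\le D/n+T(n)+o(1/n)$.
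\end{lem}

\begin{proof}
Let $I_k$ be the Lagrange polynomials of degree $m-1$ for the nodes
$\zeta_1,\dots,\zeta_m$, so that $\sum_kI_k=1$. For $j\in\{\ell,n\}$, define
\[
Q_j:=\sum_{k=1}^mI_k\,p_{j,k}\prod_{i\ne k}p_{\ell,i},\qquad
G_j:=Q_jh_0-1=\sum_{k=1}^mI_k\Big((1+e_{j,k})\prod_{i\ne k}(1+e_{\ell,i})-1\Big).
\]
By Lemma \ref{lem:model}, the functions $(I_k-1)e_{j,k}$ and $I_ke_{\ell,i}$, $i\ne k$,
are uniformly $O(1/n)$. Products of two or more of the $e$'s are $O(\Omega_n/n)$. Hence
\[
|G_j|\le C\Omega_n,\qquad\|G_n-e_{n,0}\|=O(1/n).
\]

The function $w:=v_\ell-v_{\ge n}$ is a polynomial of degree less than $n$ with
$w(0)=0$. Consider
\[
p:=q_\ell\,(Q_n-wQ_\ell).
\]
Then $p(0)=1$, and $\deg p<n+(m+2)\ell$ for large $n$. With $E:=q_\ell e^v-1$,
\[
ph-1=G_n+(E-w)+\big[EG_n-Ew-wG_\ell-EwG_\ell\big].
\]
By Lemma \ref{lem:exp}, both $E$ and $w$ are $o(n^{-1/t})$ in $L^t$ for every finite
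$t>2$. By \eqref{e0}, $G_j$ is $O(n^{-1/t})$ in $L^t$ for some $t>2$. H\"older's
inequality shows that the bracket is $o(n^{-1/2})$ in $L^2$. By \eqref{exp1}, so is
$E-w-v_{\ge n}$. Thus $\|ph-1-e_{n,0}-v_{\ge n}\|=o(n^{-1/2})$. Finally,
\begin{equation}\label{cross}
|\langle e_{n,0},v_{\ge N}\rangle|\le\|e_{n,0}\|_{3/2}\|v_{\ge N}\|_3=o(1/n),
\qquad N\ge n.
\end{equation}
The claim follows from \eqref{var} and \eqref{e0}.
\end{proof}

\subsection{The lower bound}

We bound $\|e_n\|$ from below by computing its products with $e_{n,0}$ and
$v_{\ge n+\ell}$.

\begin{lem}\label{lem:local}
If $\delta(n)=O(1/n)$, then $n\langle e_n,e_{n,k}\rangle\to d_k^2$ for $k=1,\dots,m$.
\end{lem}

\begin{proof}
The argument does not use the symmetry of $f$. After a rotation we may thus take
$\zeta_k=1$, and write $d=d_k$ and $e_{n,k}=e_n^\circ$. It suffices to show that every
subsequence has a further subsequence along which the limit holds.

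\emph{Step 1: local limits.} Set $c_n:=(h/h^\circ)(r_n)$ and
$E_n(\xi):=n^dc_np_n(e^{-\xi/n})$. By \eqref{pbound} and \eqref{across},
\begin{equation}\label{Egrowth}
|E_n(\xi)|+|E_n'(\xi)|\le C(1+|\xi|)^C,\qquad0\le\Re\,\xi\le1,\ |\Im\,\xi|\le\pi n.
\end{equation}
Pass to a subsequence along which $E_n\to E$, locally uniformly in the closed strip. The
functions $U_n(x):=e_n(e^{-ix/n})\mathbf 1_{\{|x|\le\pi n\}}$ have squared norm
$n\delta(n)$ in $L^2(\mathbb R,dx/2\pi)$. So we may also assume that $U_n\to U$ weakly in
this space.

For $0<\Re\,\xi\le1$, condition \eqref{B} gives $(h/h^\circ)(e^{-\xi/n})/c_n\to1$. Hence
$e_n(e^{-\xi/n})\to\xi^{-d}E(\xi)-1$. On the other hand, $e_n(e^{-\xi/n})$ is the integral
of $U_n$ against a rescaled Poisson kernel, which converges in $L^2(\mathbb R)$ to the
Poisson kernel of the half-plane. Thus $\xi^{-d}E(\xi)-1$ is the Poisson integral of $U$.
Letting $\Re\,\xi\to0$, we find that $U(x)=(ix)^{-d}E(ix)-1$ a.e. Consequently
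\begin{equation}\label{ptw}
(c_np_nh^\circ)(e^{-ix/n})\to1+U(x)\quad\text{a.e.},\qquad
|(c_np_nh^\circ)(e^{-ix/n})|\le C|x|^{-d}(1+|x|)^C.
\end{equation}

The same reasoning applies to the benchmark, with $c_n=1$, and gives a limit $U^\circ$.
By \eqref{ptw}, Lemma \ref{lem:model} and dominated convergence, $U_n^\circ\to U^\circ$
strongly. Therefore $\|U^\circ\|^2=d^2$ and
$n\langle e_n,e_n^\circ\rangle\to\langle U,U^\circ\rangle$, where the norm and the product
of the limits are taken in $L^2(\mathbb R,dx/2\pi)$.

\emph{Step 2: orthogonality.} It remains to show that
$\langle U-U^\circ,U^\circ\rangle=0$. Put $q:=\chi_n(c_np_n-p_n^\circ)$ and
$N:=n+A\ell$. If $A$ is large enough, independently of $\eps$, then \eqref{ptw} and
dominated convergence give
\[
(qh^\circ)(e^{-ix/n})\mathbf 1_{\{|x|\le\pi n\}}\to\chi(\eps x)(U-U^\circ)(x)
\quad\text{in }L^2(\mathbb R).
\]
Now $\deg q<N$ and $q(0)=0$. By \eqref{orth}, $\langle qh^\circ,e_N^\circ\rangle=0$ and
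$\|e_n^\circ-e_N^\circ\|^2=\delta^\circ(n)-\delta^\circ(N)$. Hence
\[
|\langle qh^\circ,e_n^\circ\rangle|\le\|qh^\circ\|
\big(\delta^\circ(n)-\delta^\circ(N)\big)^{1/2}.
\]
Multiplying by $n$ and passing to the limit, we obtain
\[
\big|\langle\chi(\eps\,\cdot)(U-U^\circ),U^\circ\rangle\big|
\le\|U-U^\circ\|\,|d|\,(A\eps)^{1/2}.
\]
The claim follows as $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:high}
If $T(n)=O(1/n)$, then $\langle e_n,v_{\ge n+\ell}\rangle=T(n+\ell)+o(1/n)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:upper}, $\|e_n\|=O(n^{-1/2})$. Put $J:=s\,(F_\ell*\overline s)-1$. The
function $(1+J)(1+e_n)=(F_\ell*\overline s)\,p_n\overline h$ has only frequencies smaller
than $n+\ell$, and so
\begin{equation}\label{J}
\langle e_n+J+Je_n,v_{\ge n+\ell}\rangle=0.
\end{equation}
Since $s\in\Lambda$, we have $\|J\|=O(n^{-1/2})$. As $|J|\le2$, it follows that
$\|Je_n\|_{3/2}\le\|J\|_6\|e_n\|=O(n^{-2/3})$.

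Next, $J$ is the average against $F_\ell(\tau)$ of
\[
s\,\overline{s(\cdot-\tau)}-1=\overline{\Delta_\tau v}-\Delta_\tau v
+O\big(|\Delta_\tau s_0|+|\Delta_\tau v|^2\big).
\]
By \eqref{exp2}, the remainder is $O(|\tau|^{2/3})$ in $L^{3/2}$. Thus
$\|J-\overline{v_\ell}+v_\ell\|_{3/2}=O(n^{-2/3})$. Because
$\|v_{\ge n+\ell}\|_3=o(n^{-1/3})$, equality \eqref{J} becomes
\[
\langle e_n,v_{\ge n+\ell}\rangle=\langle v_\ell-\overline{v_\ell},v_{\ge n+\ell}\rangle
+o(1/n)=T(n+\ell)+o(1/n).\qedhere
\]
\end{proof}

We can now prove part 1 of the theorem. By Lemmas \ref{lem:order} and \ref{lem:upper},
the two sides of \eqref{limsup} are finite simultaneously. If they are, then Lemmas
\ref{lem:local} and \ref{lem:high}, with \eqref{e0} and \eqref{cross}, give
\[
0\le\|e_n-e_{n,0}-v_{\ge n+\ell}\|^2=\delta(n)-D/n-T(n+\ell)+o(1/n).
\]
Combine this with Lemma \ref{lem:upper}, multiply by $n$, and take the upper or the lower
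limit. Since $\delta$ and $T$ are monotone and $\eps$ is arbitrary, part 1 follows.

\subsection{The partial correlation}

Let $T(n)=o(1/n)$. Then $n\delta(n)\to D$, and Lemma \ref{lem:local} implies
$\|e_n-e_{n,0}\|=o(n^{-1/2})$. Therefore
\begin{equation}\label{sq}
\Big\|e_n^2-\sum_{k=1}^me_{n,k}^2\Big\|_1=o(1/n).
\end{equation}
Since $v\in\Lambda_0$, we have $n\|v-v(r_n\,\cdot)\|^2\to0$. By \eqref{B},
$v(r_n\zeta_ke^{ix/n})-v(r_n\zeta_k)\to0$ locally uniformly in $x$. Also, $h_0/h_k$ is
continuous and nonzero at $\zeta_k$, and $h_k(r_n\zeta_k)>0$. It follows that
\begin{equation}\label{meas}
(s/s_k)(\zeta_ke^{ix/n})-u_k(n)\to0\quad\text{in measure on bounded intervals.}
\end{equation}
By Lemma \ref{lem:model} and dominated convergence,
$\|(s-u_k(n)s_k)e_{n,k}^2\|_1=o(1/n)$. Lemma \ref{lem:id}, applied to the benchmark, and
\eqref{model} show that
\[
n\,\wh{s_ke_{n,k}^2}(n)=\Big(d_k-\frac{\sin(\pi d_k)}\pi\Big)e^{-in\lambda_k}+o(1).
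\]
Apply Lemma \ref{lem:id} to $X$ itself. Using \eqref{sq} and
$\alpha(n)\delta(n)=o(1/n)$, we get
\begin{equation}\label{diffab}
n\big(\alpha(n)-\beta(n)\big)=\sum_{k=1}^m\Big(d_k-\frac{\sin(\pi d_k)}\pi\Big)
u_k(n)e^{-in\lambda_k}+o(1).
\end{equation}

To compute $\beta(n)$, take $\tau=\pi/n$, so that $\wh{\Delta_\tau s}(n)=-2\beta(n)$.
With $\varrho:=s_0(\cdot-\tau)/s_0$, we have
$s(\cdot-\tau)=s\varrho\exp(\Delta_\tau v-\overline{\Delta_\tau v})$. Hence
\begin{equation}\label{Ds}
\Delta_\tau s=s(1-\varrho)-s\big(\Delta_\tau v-\overline{\Delta_\tau v}\big)
+O\big(|\Delta_\tau s_0||\Delta_\tau v|+|\Delta_\tau v|^2\big).
\end{equation}
The remainder is $o(1/n)$ in $L^1$. By Lemma \ref{lem:para} and
$\Pi(s,\overline v;n)=0$, the second term contributes $-2R(n)+o(1/n)$ to the $n$-th
Fourier coefficient.

Consider the first term in \eqref{Ds}. Outside the arcs $(\lambda_k,\lambda_k+\tau)$, the
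function $1-\varrho$ is a constant of size $O(\tau)$. This part of the circle contributes
$O(\tau)(|\wh s(n)|+\tau)=o(1/n)$. On the $k$-th arc, $s_k\to e^{-i\pi d_k}$ and
$\varrho\to e^{2\pi id_k}$. By \eqref{meas}, this arc contributes
\[
-2i\sin(\pi d_k)u_k(n)\int_{\lambda_k}^{\lambda_k+\tau}e^{-in\lambda}\frac{d\lambda}{2\pi}
+o(1/n)=-\frac{2\sin(\pi d_k)}{\pi n}u_k(n)e^{-in\lambda_k}+o(1/n).
\]
This proves \eqref{betaR}, and \eqref{alphaR} follows from \eqref{diffab}.

Next take $\tau=1/N$. For $N\le n\le2N$, Lemma \ref{lem:para} gives
$|R(n)|\le C|\wh{s\Delta_\tau v}(n)|+o(1/N)$. By Parseval's identity,
$\sum_{n=N}^{2N}|R(n)|^2=o(1/N)$. Thus $nR(n)\to0$ in q.m., which completes part 2.

Sufficiency in part 3 is now clear. Conversely, assume \eqref{mlaw}. The bound on $h'/h$
gives $u_k(j+1)-u_k(j)=O(1/j)$. When \eqref{mlaw} is substituted into
$\sum_{j\ge n}|\alpha(j)|^2$, the terms with two different frequencies are therefore
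$O(n^{-2})$, by summation by parts. So $n\delta(n)\to D$ by \eqref{tail}. Part 1 gives
$T(n)=o(1/n)$, and then \eqref{alphaR} gives $R(n)=o(1/n)$. \qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We use Pr\"ufer phases, a standard tool for coefficients of size $1/n$, see
\cite{KLS,Sim}. Fix $a\in(\max(0,d),\frac12)$ and put
$\rho(j):=|\alpha(j)-\alpha^\circ(j)|$. By assumption and the Cauchy--Schwarz inequality,
\begin{equation}\label{rho}
\sum_{j\ge n}\alpha(j)^2=O(1/n),\qquad\sum_{j=n}^{2n}\rho(j)\to0.
\end{equation}
In particular, $\sigma^2>0$ and $\delta(n)=O(1/n)$. Also,
$\sum_{j=k}^{n-1}\rho(j)\le\eps\log(n/k)+C_\eps$ for any $\eps>0$. Hence the numbers
$g_j:=(1-\max(\alpha(j),0))^{-1}$ satisfy
\begin{equation}\label{prod}
\prod_{j=k}^{n-1}g_j\le C(n/k)^a.
\end{equation}
By symmetry, it suffices to consider $\lambda\in[0,\pi]$. The estimates below hold for
the benchmark as well.

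\subsection{Absolute continuity}

Write $b_n(e^{i\lambda})=e^{i\vartheta_n(\lambda)}$, with $\vartheta_n$ continuous and
$\vartheta_n(0)=0$. By \eqref{rec},
\[
\vartheta_1=\lambda,\qquad\vartheta_{n+1}=\lambda+\Theta(\alpha(n),\vartheta_n),\qquad
\Theta(x,\vartheta):=\vartheta-2\arg(1-xe^{i\vartheta}).
\]
Here $\Theta(x,0)=0$ and
\begin{equation}\label{Theta}
\partial_\vartheta\Theta=\frac{1-x^2}{|1-xe^{i\vartheta}|^2},\qquad
\partial_x\Theta=\frac{2\sin\vartheta}{|1-xe^{i\vartheta}|^2}.
\end{equation}
If $\vartheta\in[0,\frac\pi2]$, then $|1-\alpha(j)e^{i\vartheta}|\ge1/g_j$. So, as long as
$\vartheta_j\in[0,\frac\pi2]$, we have $0\le\vartheta_{j+1}\le\lambda+g_j^2\vartheta_j$.
By \eqref{prod} and $2a<1$, iteration gives $\vartheta_n\le Cn\lambda$. By induction,
there is $c_0>0$ such that
\begin{equation}\label{small}
\vartheta_n,\vartheta_n^\circ\in[0,\tfrac\pi2]\qquad\text{whenever }n\lambda\le c_0.
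\end{equation}

Thus $|p_j/p_{j+1}|\le g_j$ for $j\lambda\le c_0$. For the indices with $j\lambda>c_0$ we
use Lemma \ref{lem:Abel} instead. Together these give
\begin{equation}\label{growth}
|p_k|\le C(n/k)^a|p_n|\quad\text{on the unit circle},\qquad k\le n.
\end{equation}
Take $k=1$. By \eqref{var}, the total mass of $\mu_s$ is at most $Cn^{2a}\delta(n)$, which
tends to zero. Hence $\mu_s=0$.

\subsection{Condition \eqref{B}}

By \eqref{Theta}, $0\le\vartheta_{n+1}'\le1+|p_n/p_{n+1}|^2\vartheta_n'$. So
\eqref{growth} implies
\begin{equation}\label{der}
0\le\vartheta_n'\le\sum_{k=1}^n|p_k/p_n|^2\le Cn.
\end{equation}
In particular, $|\sin\vartheta_j^\circ|\le Cj\lambda$. Then \eqref{Theta} and
\eqref{small} give
\[
|\vartheta_{j+1}-\vartheta_{j+1}^\circ|\le g_j^*\,|\vartheta_j-\vartheta_j^\circ|
+C\rho(j)j\lambda,
\]
where $g_j^*=g_j^2$ if $j\lambda\le c_0$, and $g_j^*=1+C|\alpha(j)|$ otherwise. Fix a
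large $\kappa$. The product of the $g_j^*$ over $c_0<j\lambda\le2\kappa$ is bounded by a
constant $C_\kappa$. By \eqref{prod} and \eqref{rho},
\begin{equation}\label{close}
\sup_{n\lambda\le2\kappa}|\vartheta_n-\vartheta_n^\circ|
\le C_\kappa\sum_{j<n}(j/n)^{1-2a}\rho(j)\to0.
\end{equation}

Consider the functions, holomorphic near the closed disk,
\[
W_n:=\sum_{j=n}^{2n-1}\Big(\log\big(1-\alpha(j)b_j\big)
-\log\big(1-\alpha^\circ(j)b_j^\circ\big)\Big).
\]
On the arc $n|\lambda|\le\kappa$ they tend to zero uniformly, by \eqref{close} and
\eqref{rho}. On the rest of the circle, $|W_n|\le C/\kappa+o(1)$ by Lemma \ref{lem:Abel}.
Thus $\|W_n\|_\infty\to0$. Moreover, $\|W_n'\|_\infty\le Cn$ by \eqref{der}.

Let $|z|=r<1$, and let $N$ be the power of two with $\kappa\le N(1-r)<2\kappa$. Since
$e^v=h/h^\circ$ and $h=(1+e_N)/p_N$,
\[
v'=\frac{e_N'}{1+e_N}-\frac{(e_N^\circ)'}{1+e_N^\circ}-\sum_{n=1,2,4,\dots,N/2}W_n'.
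\]
We have $|e_N(z)|+(1-r)|e_N'(z)|\le C(1-r)^{-1/2}\|e_N\|\le C\kappa^{-1/2}$, and likewise
for $e_N^\circ$. With Cauchy's estimate for $W_n'$, this yields
\[
(1-r)|v'(z)|\le C\kappa^{-1/2}
+\sum_{n=1,2,4,\dots,N/2}\min\big(C\kappa n/N,\|W_n\|_\infty\big).
\]
The sum tends to zero as $r\to1$. Since $\kappa$ is arbitrary, \eqref{B} follows. \qed

\section{Proof of Theorem \ref{thm:diff}}

Put $y_n:=p_n(1)^2/\sigma^2(n)$, $Y_n:=K_n(0)=y_1+\dots+y_n$ and $\psi_n:=Y_n/y_n$. By
\eqref{rec},
\begin{equation}\label{psi}
\frac{y_{n+1}}{y_n}=\frac{1-\alpha(n)}{1+\alpha(n)},\qquad
\psi_{n+1}=1+\psi_n\frac{1+\alpha(n)}{1-\alpha(n)}.
\end{equation}
Hence, if $n\alpha(n)\to d$ in q.m., for any real $d$, then $y_n$ is regularly varying
with index $-2d$.

We first relate $\wt\alpha$ to $\alpha$ by Christoffel's classical formula. The monic
orthogonal polynomial of degree $n$ is $\Phi_n(z)=z^np_{n+1}(1/z)$. It satisfies
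$\Phi_n(0)=-\alpha(n)$ and $\Phi_n(1)=(1-\alpha(n))p_n(1)$. Let $k_n$ be the reproducing
kernel at the point $1$ for polynomials of degree less than $n$ in $L^2(\mu)$. The
corresponding kernel at $0$ is $p_n/\sigma^2(n)$, so $k_n(0)=p_n(1)/\sigma^2(n)$, while
$k_n(1)=Y_n$. Among monic polynomials of degree $n$ which vanish at $1$, the norm in
$L^2(\mu)$ is minimized by
\[
(z-1)\wt\Phi_{n-1}(z)=\Phi_n(z)-\Phi_n(1)k_n(z)/Y_n.
\]
Setting $z=0$ gives
\begin{equation}\label{Chr}
\wt\alpha(n-1)+\alpha(n)=-\big(1-\alpha(n)\big)/\psi_n,\qquad n\ge2.
\end{equation}
In both directions of the theorem, the main point is thus to show that
$\psi_n/n\to\infty$.

Suppose that $n\alpha(n)\to d\ge\frac12$ in q.m. Regular variation of $y_n$ gives
$\varliminf\psi_n/n\ge\int_\eps^1x^{-2d}dx$ for every $\eps\in(0,1)$. So
$\psi_n/n\to\infty$. If $d>\frac12$, then $Y_n$ is bounded, and $\mu(\{0\})>0$ by
\eqref{K}.

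Conversely, suppose that $n\wt\alpha(n)\to-d$ in q.m., so that $\wt y_n$ is regularly
varying with index $2d$. Eliminating $\alpha(n)$ from \eqref{psi} and \eqref{Chr}, we get
$\psi_{n+1}=(\psi_n-1)\wt y_n/\wt y_{n-1}$. The positive numbers
$x_n:=\psi_{n+1}/\wt y_n$ therefore satisfy
\[
x_n=x_{n-1}-1/\wt y_{n-1}=x_{n-1}Y_{n-1}/Y_n.
\]
If $d=\frac12$, the first equality gives $\psi_{n+1}\ge\wt y_n\sum_{j\ge n}1/\wt y_j$.
Then $\varliminf\psi_n/n\ge\log\kappa$ for every $\kappa>1$. If $d>\frac12$ and
$\mu(\{0\})>0$, the second equality shows that $x_nY_n$ is constant, while $Y_n$ is
bounded. Then $\psi_{n+1}\ge c\,\wt y_n$. In both cases $\psi_n/n\to\infty$. \qed

\section{Proof of Theorem \ref{thm:rv}}\label{sec:rv}

We keep the notation $y_n$, $Y_n$, $\psi_n$, and first show that $Y_n$ is regularly
varying. The comparison of extremal polynomials by means of cutoffs is standard, see
\cite{MNT,DT}. General results linking regular variation of a measure to its reproducing
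kernels are given in \cite{ELW}.

Put $M_n:=\mu([-\frac1n,\frac1n])$, and let $\mu_n$ be the image of $\mu/M_n$ under
$\lambda\mapsto n\lambda$. By symmetry and regular variation, $\mu_n$ converges vaguely to
$\mu_\infty(dx):=(\frac12-d)|x|^{-2d}dx$, and $\mu_n([-x,x])\le C(1+x)^C$.

Call a sequence of polynomials $q_n$, $\deg q_n<n$, \emph{tempered} if
$|q_n(e^{ix/n})|\le C(1+|x|)^C$. In this case, \eqref{kernel} with $r=r'=1$ shows that the
functions $q_n(e^{ix/n})$ are locally equicontinuous. Along a subsequence they converge
locally uniformly to a continuous function $E$, and
\begin{equation}\label{Fatou}
\int|E|^2d\mu_\infty\le\varliminf M_n^{-1}\int|q_n|^2d\mu.
\end{equation}

\emph{Step 1: a bound for $K_n$.} The sums $\sum_{j=n}^{2n}|\alpha(j)|$ are bounded. By
\eqref{rec}, $|p_j|$ and $|p_n|$ are comparable on the circle for $n/2\le j\le2n$. Hence
$K_{2n}\le CK_n$, and $K_n\le C(n/j)^CK_j$ for $j\le n$. Set
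$\Gamma_n:=M_n\max_{|\lambda|\le\pi/n}K_n(\lambda)$. The choice
$j=\min(n,\lfloor\pi/|\lambda|\rfloor)$ gives
\begin{equation}\label{Kb}
M_nK_n(\lambda)\le C(1+n|\lambda|)^C\max_{j\le n}\Gamma_j.
\end{equation}

We claim that $\Gamma_n$ is bounded. If not, then
$\Gamma_n=\max_{j\le n}\Gamma_j\to\infty$ along a subsequence. Take the point at which the
maximum defining $\Gamma_n$ is attained. Let $q_n$ be extremal in \eqref{K} for this point
and equal to $1$ there. Then $\int|q_n|^2d\mu=M_n/\Gamma_n$, and $q_n$ is tempered by
\eqref{K} and \eqref{Kb}. A limit $E$ takes the value $1$ somewhere in $[-\pi,\pi]$, but
vanishes identically by \eqref{Fatou}. This contradiction proves the claim.

\emph{Step 2: comparison.} Testing \eqref{K} with the cutoff \eqref{cut}, for large $A$
and $\eps<1/A$, gives $M_nY_n\ge c$. Let $q_n$ now be extremal in \eqref{K} for
$\lambda=0$, with $q_n(1)=1$. Then $|q_n|^2\le K_n/Y_n$, so $q_n$ is tempered by Step 1.

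Let $\mu'$ be another measure satisfying the assumptions of the theorem, with the same
$d$, and mark its quantities by primes. Take $A$ large, independently of $\eps$. Along any
subsequence with a limit $E$,
\[
\frac1{M_n'Y'_{n+A\ell}}\le\frac1{M_n'}\int|\chi_nq_n|^2d\mu'
\to\int|\chi(\eps x)E(x)|^2\mu_\infty(dx)\le\varliminf\frac1{M_nY_n}.
\]
Thus $M_nY_n\le(1+o(1))M_n'Y'_{n+A\ell}$.

For the benchmark, \eqref{model} and \eqref{psi} show that $n^{2d}y_n^\circ$ has a finite
positive limit. So does $M_n^\circ Y_n^\circ$. Apply the last inequality to the pairs
$(\mu,\mu^\circ)$ and $(\mu^\circ,\mu)$, and let $\eps\to0$. It follows that $M_nY_n$
converges to the same limit as $M_n^\circ Y_n^\circ$. Hence $Y_n$ is regularly varying with
index $1-2d$.

\emph{Step 3: conclusion.} By \eqref{psi} and the Cauchy--Schwarz inequality,
$|\log(y_j/y_n)|\le C\sqrt\eps$ for $n\le j\le n+\ell$ and large $n$, with $C$ independent
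of $\eps$. Since $(Y_{n+\ell}-Y_n)/Y_n\to(1+\eps)^{1-2d}-1$, letting $\eps\to0$ gives
$\psi_n/n\to1/(1-2d)$. Now sum the identity
$\psi_{j+1}-\psi_j=1+2\alpha(j)\psi_j/(1-\alpha(j))$. As $\sum_{j\le n}j|\alpha(j)|=O(n)$,
we obtain
\[
\frac n{1-2d}=n+\frac2{1-2d}\sum_{j\le n}j\alpha(j)+o(n),
\]
which is the assertion of the theorem. \qed

\appendix

\section{Proof of Theorem \ref{explicit}}

\subsection{The sufficient conditions}

Condition \eqref{Z} implies $|\wh V(n)|\le\frac14\|\Delta_{\pi/n}^2V\|_1=o(1/n)$. Under
either assumption, therefore, $T(n)=o(1/n)$, condition \eqref{B} holds, and $s\in\Lambda$.
By Theorem \ref{multi}, we only need $R(n)=o(1/n)$.

Since $s\in\Lambda$, we have $\sum_{|j|\le n}|\wh s(j)|=O(\log n)$. This settles the first
case. In the second, Lemma \ref{lem:para} with $\tau=\pi/n$ gives
$2R(n)=\wh{s\Delta_\tau V}(n)+o(1/n)$, and
\[
2\big|\wh{s\Delta_\tau V}(n)\big|\le\|\Delta_\tau(s\Delta_\tau V)\|_1
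\le\|\Delta_\tau^2V\|_1+\|\Delta_\tau s\|\|\Delta_\tau V\|=o(1/n).
\]

\subsection{The criteria in the time domain}

Here $f_1$ is positive and continuous. So \eqref{B} holds, and $V\in\Lambda_0$ if and only
if $f_1\in\Lambda_0$. Theorem \ref{multi} now gives \eqref{time2}.

For non-integer $d$, the formula for $\beta^\circ$ in \eqref{model} is valid at all
integers. The sum in \eqref{time} is thus a nonzero constant multiple of
$R_1(n):=\Pi(s^\circ,f_1;n)$. In view of part 3 of Theorem \ref{multi}, the next two
lemmas prove \eqref{time}.

\begin{lem}
If $R_1(n)=o(1/n)$, then $f_1\in\Lambda_0$.
\end{lem}

\begin{proof}
Put $g(\lambda):=f_1(\lambda)-f_1(0)$, so that $\sum_k\wh g(k)=0$. By dominated
convergence,
\[
n\big(\wh{s^\circ g}(n)-R_1(n)\big)=\sum_{k:\,|n-k|>n/2}\wh g(k)\,n\,\wh{s^\circ}(n-k)
\to-\frac{\sin(\pi d)}\pi\sum_k\wh g(k)=0.
\]
Hence $\wh{s^\circ g}(n)=o(1/n)$ as $n\to+\infty$. The kernel
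$G_N(\tau):=e^{2iN\tau}F_N(\tau)$ has frequencies in $(N,3N)$, and so
$\|G_N*(s^\circ g)\|=o(N^{-1/2})$. Further,
\[
s^\circ(G_N*g)-G_N*(s^\circ g)
=\int_{-\pi}^\pi G_N(\tau)(\Delta_\tau s^\circ)\,g(\cdot-\tau)\frac{d\tau}{2\pi}.
\]
We have $\Delta_\tau s^\circ=O(\tau)$ outside the arc $|\lambda|\le|\tau|$, and
$g(\lambda-\tau)=o(1)$ on it. Thus
$\|(\Delta_\tau s^\circ)g(\cdot-\tau)\|=o(|\tau|^{1/2})$. It follows that
$\|G_N*g\|=o(N^{-1/2})$, whence $\sum_{|j-2N|\le N/2}|\wh g(j)|^2=o(1/N)$. As $g$ is real,
this gives $g\in\Lambda_0$.
\end{proof}

\begin{lem}
If $f_1\in\Lambda_0$, then $R(n)=o(1/n)$ if and only if $R_1(n)=o(1/n)$.
\end{lem}

\begin{proof}
The function $w:=s/(s^\circ f_1)$ is a constant multiple of $e^{-2v}$. By the
Wiener--L\'evy theorem, $v$, $w$ and $1/w$ have absolutely summable Fourier coefficients.
In particular, $v$ is bounded, and so $w^{\pm1}\in\Lambda_0$.

Let $\tau=\pi/n$ and $G:=s^\circ\Delta_\tau f_1$. Then
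$s\Delta_\tau V=wG+O(|\Delta_\tau f_1|^2)$, where the remainder is $o(1/n)$ in $L^1$. By
Lemma \ref{lem:para} and the Cauchy--Schwarz inequality,
\[
2R(n)=\wh{wG}(n)+o(1/n)=\sum_{|j|\le n/2}\wh w(j)\wh G(n-j)+o(1/n).
\]
The same lemma gives $|\wh G(k)|\le2|R_1(k)|+o(1/n)$, uniformly for $n/2\le k\le3n/2$.
Hence $R_1(n)=o(1/n)$ implies $R(n)=o(1/n)$. For the converse, exchange the roles of $G$
and $s\Delta_\tau V$, and replace $w$ by $1/w$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:fGn} and \ref{cor:convex}}

\subsection{The fGn-driven process}

By \eqref{fGn}, for $|\lambda|<2\pi$,
\[
|1-e^{i\lambda}|^{2d}f_0(\lambda)=\Big(\frac{2\sin(\lambda/2)}\lambda\Big)^{2d+2}
+|2\sin(\lambda/2)|^{2d+2}\sum_{k\ne0}|\lambda+2\pi k|^{-2d-2}.
\]
This periodic function is positive, and it is continuously differentiable because
$2d+2>1$. Thus $f$ has the form \eqref{FH}, with $\lambda_1=0$, $d_1=d-\nu_1$,
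$d_k=-\nu_k$ for $k\ge2$, and $V\in C^1$. Part 1 of Theorem \ref{explicit} applies, and
$u_1(n)=1$. \qed

\subsection{Convex covariance}

The numbers $\nu(k):=\gamma(k-1)-2\gamma(k)+\gamma(k+1)$ are eventually nonnegative. They
are summable, with tails $N(k):=\sum_{j\ge k}\nu(j)=\gamma(k-1)-\gamma(k)$. Hence
$2\pi|1-e^{i\lambda}|^2\mu(d\lambda)$ has the continuous density
\[
g(\lambda)=4\sum_{k\ge1}\nu(k)\sin^2\frac{k\lambda}2
=4\sin\frac\lambda2\sum_{k\ge1}N(k)\sin\big((k-\tfrac12)\lambda\big).
\]
Since $\gamma(k)\to0$, there is no atom at the origin. So $\mu_s=0$, and $f$ is continuous
off the origin. Assume now that $f$ has no zeros. We shall verify \eqref{Z} for
\[
V=\log g-(2-2d)\log|1-e^{i\lambda}|-\log2\pi.
\]

By the monotone density theorem, $N$ is regularly varying with index $2d-2\in(-2,-1)$.
Potter's bounds and dominated convergence give
\[
\frac{g(\lambda)}{N(\lfloor1/\lambda\rfloor)}\to2\int_0^\infty x^{2d-2}\sin x\,dx>0,
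\qquad\lambda\downarrow0.
\]
Thus $g$ is regularly varying at zero with index $2-2d\in(1,2)$, and $e^V$ is even and
slowly varying. For each fixed $\kappa$, Potter's bounds imply
$\int_{|\lambda|\le(\kappa+1)\tau}|V(\lambda)-V(\tau)|d\lambda=o(\tau)$. The region
$|\lambda|\le\kappa\tau$ therefore contributes $o(\tau)$ to \eqref{Z}.

For the other region, put $g_*(\lambda):=4\sum_{k\ge1}|\nu(k)|\sin^2(k\lambda/2)$. Since
$g_*-g=O(\lambda^2)$, we have $g_*\le Cg$. Elementary trigonometry and the Cauchy--Schwarz
inequality give
\begin{align*}
|g(\lambda+\tau)-2g(\lambda)+g(\lambda-\tau)|&\le2g_*(\tau),\\
|g(\lambda\pm\tau)-g(\lambda)|&\le2\big(g_*(\tau)g_*(\lambda)\big)^{1/2}+g_*(\tau).
\end{align*}
Fix $b\in(0,1-2d)$. By Potter's bounds, $g(\tau)/g(\lambda)\le C(\tau/|\lambda|)^{1+b}$ for
$\tau\le|\lambda|\le\pi$. Write $g(\lambda\pm\tau)=g(\lambda)(1+x_\pm)$. Then
$|x_++x_-|$ and $x_\pm^2$ are at most $C(\tau/|\lambda|)^{1+b}$. For
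$|\lambda|\ge\kappa\tau$ and large $\kappa$, the second difference of $\log g$ obeys the
same bound, and so does that of $\log|1-e^{i\lambda}|$. This region contributes at most
$C\kappa^{-b}\tau$. As $\kappa$ is arbitrary, \eqref{Z} holds, and Theorem \ref{explicit}
completes the proof. \qed

\end{document}
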